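\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathcal{H}_n}
\newcommand{\Mn}{\mathcal{M}_n}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\Def}{\mathcal{D}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Packing bounds on rectifiable sets via flat cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cohn and Salmon that packing
bound functions have a Euclidean limit on rectifiable sets. The proof
compares a large dilate of the set directly with a union of well
separated flat cubes, on which the function can be evaluated exactly.
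In a separate section we show that the cubes exist even without
rectifiability, provided that Minkowski content and Hausdorff measure
agree. This settles a case that the original statement allows but its
proof does not reach.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The number of nonoverlapping unit spheres that can be centered on a
given set is rarely known exactly, but it becomes predictable when the
set is magnified. To first order, it depends only on the volume of the
set and on the packing density of Euclidean space. Kolmogorov and
Tikhomirov \cite{KT} proved a limit theorem of this kind for
Jordan-measurable sets, and Borodachov, Hardin, and Saff \cite{BHS}
proved one for rectifiable sets of any codimension. Cohn and Salmon
\cite{CS} then showed that four axioms suffice for such a limit. Their
axioms hold for packing and covering numbers, and also for linear and
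semidefinite programming bounds. Our purpose is to give a short proof
of their theorem.

Throughout, $1\le n\le d$ and $k=d-n$. We write $\Leb_d$ for Lebesgue
measure, $\Hn$ for Hausdorff measure (normalized to equal $\Leb_n$ on
$\R^n$), $I^n$ for $[0,1]^n$, and $\omega_j$ for the volume of the unit
ball in $\R^j$, with $\omega_0=1$. For $C\subseteq\R^d$, put
$C(\varepsilon)=\{x:\dist(x,C)<\varepsilon\}$. The \emph{Minkowski
content} of $C$ is
\[
\Mn(C)=\lim_{\varepsilon\to0^+}
\frac{\Leb_d(C(\varepsilon))}{\omega_k\varepsilon^k},
\]
provided the limit exists. A bounded Borel set is
\emph{$(\Hn,n)$-rectifiable} if countably many Lipschitz images of
subsets of $\R^n$ cover $\Hn$-almost all of it.

\begin{definition}[\cite{CS}]
A \emph{packing bound function} assigns a number $A(C)\in[0,\infty)$ to
each bounded Borel subset $C$ of each Euclidean space, subject to four
rules.
\begin{enumerate}
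\item (Sphere bound) $A(C)=1$ for nonempty subsets $C$ of an open unit
  ball.
\item (Lipschitz inequality) $A(C)\le A(C')$ whenever some map
  $\psi\colon C\to C'$ satisfies $|\psi(x)-\psi(y)|\ge|x-y|$ for all
  $x,y\in C$.
\item (Union axiom) $A(C\cup C')=A(C)+A(C')$ whenever
  $\dist(C,C')\ge2$.
\item (Mesh axiom) $A(\frac1{1+\varepsilon}C)\le A(C')$ whenever
  $\varepsilon>0$ and $C\subseteq C'(\varepsilon)$.
\end{enumerate}
Its Euclidean limit is $\delta_{A,n}=\lim_{j\to\infty}A(2^jI^n)/2^{jn}$.
\end{definition}

\begin{theorem}[Cohn and Salmon {\cite[Theorem~4.12]{CS}}]\label{thm:main}
Suppose that $C\subseteq\R^d$ is $(\Hn,n)$-rectifiable and that
$\Mn(C)=\Hn(\overline C)<\infty$. Then every packing bound function $A$
satisfies
\begin{equation}\label{eq:main}
\lim_{r\to\infty}\frac{A(rC)}{r^n}=\delta_{A,n}\,\Mn(C).
\end{equation}
\end{theorem}

A compact Lipschitz image of a bounded subset of $\R^n$ has
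$\Mn=\Hn<\infty$ by \cite[Theorem~3.2.39]{Federer}. As in \cite{CS},
Theorem~\ref{thm:main} therefore contains \cite[Theorem~1.3]{CS}: if
such a set $C$ has positive measure, then
$A(rC)/\Hn(rC)\to\delta_{A,n}$.

The proof in \cite{CS} follows the pattern developed for Riesz energy
in \cite{HS,BHS2}, which enlarges the class of sets in stages. It
passes from boxes to Jordan-measurable sets, then to compact subsets of
$\R^n$ by the Lebesgue density and Besicovitch covering theorems, and
then to rectifiable sets by bi-Lipschitz charts. The last stage also
needs the fact that compact subsets inherit the equality $\Mn=\Hn$.
Hardin, Saff, and Vlasiuk \cite{HSV} develop this method for general
short-range interactions. Anderson, Reznikov, Vlasiuk, and White
\cite{ARVW} use it for covering, with a shorter passage from
Jordan-measurable to compact sets.

Our proof has a single stage. A thin neighborhood of $rC$ contains
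separated flat cubes of a fixed large size, with total volume close to
$r^n\Hn(\overline C)$. The union axiom evaluates $A$ on these cubes
exactly, which gives the lower bound. Their own neighborhoods use up
almost all the Minkowski content, so they come close to almost all of
$rC$, which gives the upper bound. We need no intermediate class of
sets, no density or covering theorem, and no inheritance lemma. The
one result quoted is that $C^1$ submanifolds cover almost all of a
rectifiable set, and it replaces the lemma on charts.

One point about the hypotheses needs care. The proof in \cite{CS}
replaces $C$ by $\overline C$ and then applies charts to
$\overline C$, so it assumes that \emph{the closure} is rectifiable.
This is automatic for compact $C$, and it agrees with the hypothesis of
\cite[Theorem~2.2]{BHS}, which \cite{CS} sets out to match.
Sections~\ref{sec:pbf} and~\ref{sec:rect} are a complete proof in that
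generality, and they are the simplification offered here. Read
literally, however, Theorem~\ref{thm:main} says more, because every
compact set is the closure of a countable, hence rectifiable, set. We
prove the literal statement as well, in the following form.

\begin{theorem}\label{thm:general}
Equation~\eqref{eq:main} holds for every packing bound function $A$ and
every bounded Borel set $C\subseteq\R^d$ with
$\Mn(C)=\Hn(\overline C)<\infty$.
\end{theorem}

We have not found this extension in the literature. Only the
construction of the cubes changes, and it is carried out in
Section~\ref{sec:general}. The earlier sections do not depend on it.

\section{Packing bound functions}\label{sec:pbf}

Fix a packing bound function $A$. We first rederive the elementary
properties noted in \cite[Section~2]{CS}. The union axiom gives
$A(\emptyset)=0$, and the Lipschitz inequality shows that $A$ is
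monotone under inclusion and invariant under isometry. It is also
subadditive:
\[
A(C\cup C')\le A(C\cup(C'+v))=A(C)+A(C')
\]
when $|v|\ge2+2\diam(C\cup C')$, because fixing $C$ and translating
$C'\setminus C$ by $v$ decreases no distance. In particular
$A(rI^n)\le\lceil r/s\rceil^nA(sI^n)$ for all $r,s>0$. Hence
$\limsup_{r\to\infty}A(rI^n)/r^n\le\inf_{s>0}A(sI^n)/s^n$, and so
\begin{equation}\label{eq:cube}
\lim_{s\to\infty}\frac{A(sI^n)}{s^n}=\delta_{A,n}.
\end{equation}

The next lemma uses the separated-set argument behind the regularity
lemmas of \cite{BHS2,ARVW} and \cite[Proposition~2.14]{CS}. We state it
at a single scale and do not require either set to contain the other,
so that it applies to cubes lying off $rC$.

\begin{lemma}[Comparison]\label{lem:compare}
For bounded Borel sets $C,D\subseteq\R^d$ and $\varepsilon>0$,
\[
A\Big(\frac{C}{1+2\varepsilon}\Big)\le A(D)+
\frac{\Leb_d\big(C(\varepsilon)\setminus D(\varepsilon)\big)}
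{\omega_d\varepsilon^d}.
\]
\end{lemma}

\begin{proof}
Let $X$ be a maximal subset of $C\setminus D(2\varepsilon)$ with
pairwise distances at least $2\varepsilon$. By maximality,
$C\subseteq(D\cup X)(2\varepsilon)$. The mesh axiom, subadditivity, and
the sphere bound therefore bound the left side by $A(D)+|X|$. The open
balls of radius $\varepsilon$ about the points of $X$ are disjoint and
lie in $C(\varepsilon)\setminus D(\varepsilon)$, which bounds $|X|$.
\end{proof}

\section{Asymptotics on rectifiable sets}\label{sec:rect}

An \emph{$s$-array} is a finite union of closed $n$-dimensional cubes
of side $s$ in $\R^d$, with arbitrary orientations, any two of which
are at distance at least $4$. We allow the empty array.

\begin{proposition}[Flat cubes]\label{prop:cubes}
Suppose that $\overline C$ is $(\Hn,n)$-rectifiable with
$m=\Hn(\overline C)<\infty$, and fix $s\ge1$. For all large $r$, the
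set $(rC)(1/s)$ contains an $s$-array of
$\lfloor mr^n/(s+5)^n\rfloor$ cubes.
\end{proposition}

\begin{proof}
We may assume $m>0$. By \cite[Theorem~3.2.29]{Federer}, countably many
$n$-dimensional $C^1$ submanifolds cover $\Hn$-almost all of
$\overline C$. For any $\lambda>0$, such a manifold is locally, after a
rotation, the graph of a $\lambda$-Lipschitz map into $\R^k$. By inner
regularity, $\overline C$ thus contains disjoint compact sets
$K_1,\dots,K_J$ of total measure at least $m-\lambda$, where each $K_i$
is a rotated $\lambda$-Lipschitz graph over a compact set
$E_i\subseteq\R^n$. We have $\Hn(K_i)\le(1+\lambda)^n\Leb_n(E_i)$, so
for small enough $\lambda$,
\[
\sum_i\frac{\Leb_n(E_i)}{(s+4)^n}>\frac m{(s+5)^n}
\quad\text{and}\quad
\lambda\ell\le\frac1{2s},\quad\text{where }\ell=(s+4)\sqrt n.
\]
For large $r$, the sets $(rK_i)(1/s)$ are at least $4$ apart, and they
lie in $(rC)(1/s)$. It is therefore enough to treat one graph $K$ over
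$E$, and to find an array of at least $r^n\Leb_n(E)/(s+4)^n-o(r^n)$
cubes in $(rK)(1/s)$.

Write $rK=\{(x,g(x)):x\in rE\}$, where $g$ is $\lambda$-Lipschitz. Tile
$\R^n$ by cubes of side $s+4$, which have diameter $\ell$, and keep the
tiles that meet $rE$. There are at least $r^n\Leb_n(E)/(s+4)^n$ of
them. Now discard each tile that contains an open ball of radius
$1/(2s)$ missing $rE$. These balls, one per discarded tile, are
disjoint and lie in $(rE)(\ell+1)\setminus rE$. That set has volume
$o(r^n)$, since $\Leb_n(E(\varepsilon)\setminus E)\to0$ as
$\varepsilon\to0$ for compact $E$. So only $o(r^n)$ tiles are
discarded.

For each remaining tile $P$, let $P'$ be the concentric cube of side
$s$, and pick $x_P\in P\cap rE$. The cubes $P'\times\{g(x_P)\}$ form an
$s$-array. If $z\in P'$, then the open ball of radius $1/(2s)$ about
$z$ lies in $P$, so it contains a point $x\in rE$, and
\[
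|(z,g(x_P))-(x,g(x))|<\frac1{2s}+\lambda\ell\le\frac1s.
\]
Thus the array lies in $(rK)(1/s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} when $\overline C$ is
rectifiable]
Let $m=\Mn(C)=\Hn(\overline C)$. By scaling, for each fixed $\rho>0$,
\begin{equation}\label{eq:tube}
\Leb_d((rC)(\rho))=(m+o(1))\,\omega_k\rho^kr^n
\qquad\text{as }r\to\infty.
\end{equation}
Fix $s\ge1$. For large $r$, let $D\subseteq(rC)(1/s)$ be the array from
Proposition~\ref{prop:cubes}, with $N=\lfloor mr^n/(s+5)^n\rfloor$
cubes.

The cubes of $\frac s{s+1}D$ are at least $2$ apart, so the mesh and
union axioms give
\[
A(rC)\ge A\big(\tfrac s{s+1}D\big)=N\,A\big(\tfrac{s^2}{s+1}I^n\big).
\]
Divide by $r^n$, let $r\to\infty$, and then let $s\to\infty$. By
\eqref{eq:cube}, $\liminf_{r\to\infty}A(rC)/r^n\ge\delta_{A,n}m$.

For the upper bound, fix $0<\varepsilon\le1$. The
$\varepsilon$-neighborhoods of the cubes are disjoint, and each
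contains the product of its cube with a $k$-dimensional ball of radius
$\varepsilon$. Hence
$\Leb_d(D(\varepsilon))\ge Ns^n\omega_k\varepsilon^k$. Both
$D(\varepsilon)$ and $(rC)(\varepsilon)$ lie in
$(rC)(\varepsilon+1/s)$, so Lemma~\ref{lem:compare} gives
\[
A\Big(\frac{rC}{1+2\varepsilon}\Big)\le N\,A(sI^n)+
\frac{\Leb_d((rC)(\varepsilon+1/s))-Ns^n\omega_k\varepsilon^k}
{\omega_d\varepsilon^d}.
\]
Dividing by $r^n$ and using \eqref{eq:tube}, we get
\[
\frac1{(1+2\varepsilon)^n}\limsup_{r\to\infty}\frac{A(rC)}{r^n}
\le\frac{m\,A(sI^n)}{(s+5)^n}+\frac{m\,\omega_k}{\omega_d\varepsilon^d}
\bigg(\Big(\varepsilon+\frac1s\Big)^k
-\frac{\varepsilon^ks^n}{(s+5)^n}\bigg).
\]
As $s\to\infty$, the right side tends to $\delta_{A,n}m$. Now let
$\varepsilon\to0$.
\end{proof}

\section{Sets whose closure is not rectifiable}\label{sec:general}

The last proof used rectifiability only through
Proposition~\ref{prop:cubes}. Theorem~\ref{thm:general}, and with it
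the literal form of Theorem~\ref{thm:main}, therefore follows from the
next statement.

\begin{proposition}\label{prop:general}
The conclusion of Proposition~\ref{prop:cubes} holds for every bounded
set $C\subseteq\R^d$ with $m=\Mn(C)=\Hn(\overline C)<\infty$.
\end{proposition}

We will bound the deviation from flatness by the gap between Minkowski
content and Hausdorff measure, using the heat flow. The tools are
borrowed from other settings. The function $f$ below is a Gaussian
density of the kind used to define entropy in \cite{CM}, and the
inequality $q\ge0$ is a form of Hamilton's gradient estimate
\cite{Hamilton}. Differentiating an $L^p$ integral with a varying
exponent is the method of Gross \cite{Gross}. The integral on the right
in Lemma~\ref{lem:monotone} is the Wills functional
\cite{Hadwiger,Mourtada}.

\subsection{A monotonicity formula}

For a nonzero Radon measure $\mu$ on $\R^d$ and $t>0$, set
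\[
f(t,y)=t^{-n/2}\int e^{-\pi|x-y|^2/t}\,d\mu(x).
\]
For $T>0$, call $\mu$ \emph{$T$-admissible} if $f\le1$ on
$(0,T]\times\R^d$. When $T\ge1$, this forces every unit ball to have
mass at most $e^\pi$. Let $\mu_{t,y}$ be the probability measure
proportional to $e^{-\pi|x-y|^2/t}\,d\mu(x)$, and let $\hat y$ be its
barycenter. Define
\[
q(t,y)=-\log f(t,y)-\frac\pi t|y-\hat y|^2,
\qquad
\Def_\mu(U)=\int_1^2\!\!\int_U fq\,dy\,dt.
\]

\begin{lemma}[Rigidity]\label{lem:rigid}
If $\mu$ is $T$-admissible with $T\ge2$, then $q\ge0$ for $t\le T$. If
in addition $\Def_\mu(Q)=0$ for some $d$-dimensional cube $Q$, then
$\mu$ is the restriction of $\Hn$ to an affine $n$-plane.
\end{lemma}

\begin{proof}
The function $h(x)=|x-y|^2-|x-\hat y|^2$ is affine, so its mean under
$\mu_{t,y}$ is $h(\hat y)=|y-\hat y|^2$. By Jensen's inequality,
\[
\frac{f(t,\hat y)}{f(t,y)}=\int e^{\pi h/t}\,d\mu_{t,y}
\ge e^{\pi|y-\hat y|^2/t}.
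\]
Thus $q(t,y)\ge-\log f(t,\hat y)\ge0$.

If $\Def_\mu(Q)=0$, then by continuity both inequalities are equalities
on $[1,2]\times Q$. There $f(t,\hat y)=1$, and $h$ is constant on the
affine hull $V$ of $\supp\mu$. Since $\nabla h=2(\hat y-y)$ and
$\hat y\in V$, the point $\hat y$ is the orthogonal projection of $y$
onto $V$. So for each $t\in[1,2]$ we have $f(t,\cdot)=1$ on a nonempty
open subset of $V$, and hence on all of $V$ by real analyticity. With
$v=\dim V$, the measure $t^{(n-v)/2}\mathcal H_v|_V$ also has
$f(t,\cdot)=1$ on $V$. Convolution with a Gaussian is injective on
tempered distributions, so this measure equals $\mu$. As this holds for
every $t\in[1,2]$, we must have $v=n$.
\end{proof}

\begin{lemma}[Monotonicity]\label{lem:monotone}
If $\mu$ is $T$-admissible with $T\ge2$ and is supported in a compact
set $S$, then
\[
3^{-2-k/2}\,\Def_\mu(\R^d)\le\int e^{-\pi\dist(y,S)^2}\,dy
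-\Big(\frac T{1+T}\Big)^{k/2}\mu(\R^d).
\]
\end{lemma}

\begin{proof}
Let $p=t/(1+t)$ and $\Phi(t)=(1+t)^{-k/2}\int f^p\,dy$. Direct
differentiation gives
\[
\partial_tf=\frac{\Delta f}{4\pi}+\frac{kf}{2t},
\qquad
\nabla\log f=\frac{2\pi}t(\hat y-y).
\]
Locally uniformly in $t>0$, the function $f^p$ has Gaussian decay in
$y$, while $\log f$ and its derivatives grow at most polynomially. We
may thus differentiate under the integral and integrate by parts:
\[
\frac d{dt}\int f^p\,dy=\int f^p\Big(p'\log f
+\frac{p(1-p)}{4\pi}|\nabla\log f|^2+\frac{kp}{2t}\Big)\,dy.
\]
Since $p'=(1+t)^{-2}$, $p(1-p)=t(1+t)^{-2}$, and $p/t=(1+t)^{-1}$, this
says that
\[
\Phi'(t)=-(1+t)^{-2-k/2}\int f^pq\,dy.
\]
On $(0,T]$ we have $q\ge0$ and $f^p\ge f$. Hence $\Phi$ is
nonincreasing there, and
\[
3^{-2-k/2}\,\Def_\mu(\R^d)\le\Phi(1)-\Phi(2)\le\Phi(0^+)-\Phi(T).
\]
Now $\int f(T,y)^p\,dy\ge\int f(T,y)\,dy=T^{k/2}\mu(\R^d)$, which
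bounds $\Phi(T)$ from below. At the other end,
\[
f^p\le\big(t^{-n/2}\mu(\R^d)\big)^p\,e^{-\pi\dist(y,S)^2/(1+t)},
\]
and the first factor tends to $1$ as $t\to0$. Dominated convergence
gives $\Phi(0^+)\le\int e^{-\pi\dist(y,S)^2}\,dy$.
\end{proof}

\subsection{Construction of the cubes}

From now on $C$ is as in Proposition~\ref{prop:general}, with $m>0$
(the case $m=0$ is trivial), and $K=\overline C$. We use the upper
convex density theorem \cite[Theorem~2.3]{Falconer} in the following
form. For $\Hn$-almost every $x\in K$,
\[
\limsup_{\rho\to0}\frac{\Hn(K\cap B)}{\omega_n\rho^n}\le1,
\]
where $B$ ranges over all open balls of radius $\rho$ that contain $x$.

\begin{lemma}\label{lem:measure}
Let $0<\beta<m$. For all large $r$, there is a $2$-admissible measure
$\mu$ supported in $rK$ with $\mu(\R^d)\ge(m-\beta)r^n$ and
$\Def_\mu(\R^d)\le\beta r^n$.
\end{lemma}

\begin{proof}
Let $0<\theta<1$ and $\rho_0>0$. Form $K'$ by deleting from $K$ every
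open ball $B$ of radius $\rho<\rho_0$ with
$\Hn(K\cap B)>\theta^{-1}\omega_n\rho^n$. The set $K'$ is compact, and
the density theorem shows that $\Hn(K')\to m$ as $\rho_0\to0$. Choose
$\theta$ and then $\rho_0$ so that the mass $m'$ of
$\nu=\theta^2\Hn|_{K'}$ satisfies $3^{2+k/2}(m-m')<\beta$.

Every open ball of radius $\rho<\rho_0$ has $\nu$-measure at most
$\theta\omega_n\rho^n$. Integrating over the level sets of the Gaussian
gives, for every $y$,
\[
t^{-n/2}\int e^{-\pi|x-y|^2/t}\,d\nu(x)
\le\theta+m\,t^{-n/2}e^{-\pi\rho_0^2/t}.
\]
So $\nu$ is $t_0$-admissible for some $t_0>0$. The measure
$\mu(U)=r^n\nu(U/r)$ is then $r^2t_0$-admissible, is supported in $rK$,
and has mass $m'r^n$. Moreover,
\[
\int e^{-\pi\dist(y,rK)^2}\,dy
=\int_0^\infty\Leb_d((rC)(\rho))\,2\pi\rho\,e^{-\pi\rho^2}\,d\rho
=(m+o(1))r^n.
\]
The last step uses \eqref{eq:tube} and dominated convergence, since
$r^{-n}\Leb_d((rC)(\rho))=O(\rho^k+\rho^d)$ uniformly for $r\ge1$.
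Lemma~\ref{lem:monotone} with $T=r^2t_0$ now gives
\[
\limsup_{r\to\infty}r^{-n}\Def_\mu(\R^d)\le3^{2+k/2}(m-m')<\beta.
\qedhere
\]
\end{proof}

Fix $s\ge1$ and put $b=2+(s+4)\sqrt n$. For a closed $d$-dimensional
cube $Q$ of side $L>2b$ and $0<a\le b$, let $Q_a$ be the concentric
closed cube of side $L-2a$.

\begin{lemma}\label{lem:local}
Given $L>2b$ and $\gamma>0$, there is a $c>0$ with the following
property. If $\mu$ is $2$-admissible, $Q$ has side $L$, and
$\Def_\mu(Q)<c$, then $Q_2\cap(\supp\mu)(1/s)$ contains an $s$-array of
at least $(\mu(Q_b)-\gamma)/(s+4)^n$ cubes.
\end{lemma}

\begin{proof}
If not, there are counterexamples $\mu_j$ with $\Def_{\mu_j}(Q)\to0$,
and after rigid motions we may take $Q$ to be fixed. They satisfy
$\mu_j(Q_b)>\gamma$, since otherwise the empty array would do. Unit
balls have mass at most $e^\pi$, so a subsequence converges vaguely to
a measure $\mu$, and
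\[
\mu(Q_b)\ge\limsup_j\mu_j(Q_b)\ge\gamma.
\]
The same mass bound controls the Gaussian tails uniformly, so $f$,
$\hat y$, and $q$ converge pointwise. Thus $\mu$ is $2$-admissible, and
$\Def_\mu(Q)=0$ by Fatou's lemma. By Lemma~\ref{lem:rigid},
$\mu=\Hn|_V$ for an affine $n$-plane $V$.

Tile $V$ by cubes of side $s+4$. At least $\mu(Q_b)/(s+4)^n$ tiles meet
$Q_b$, and these lie in $Q_2$. Their concentric cubes of side $s$ form
an $s$-array. This array is a compact subset of $\supp\mu$, so it lies
in $(\supp\mu_j)(1/s)$ for large $j$. Since also
$\mu(Q_b)\ge\mu_j(Q_b)-\gamma$ for large $j$, we have a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
Choose $L>2b$ with $(1-2b/L)^d>(s+4)^n/(s+5)^n$. There is a constant
$M$ with two properties. First, a cube of side $L$ has mass at most $M$
under every $2$-admissible measure. Second, by \eqref{eq:tube}, for
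large $r$ at most $Mr^n$ cubes of any grid of side $L$ meet $rK$.

Given $\gamma>0$ and $0<\beta<m$, take $c$ from Lemma~\ref{lem:local}
and, for large $r$, take $\mu$ from Lemma~\ref{lem:measure}. Averaging
over translations gives a grid of side $L$ whose cubes $Q$ satisfy
\[
\sum_Q\mu(Q_b)\ge(1-2b/L)^d(m-\beta)r^n.
\]
At most $\beta r^n/c$ of these cubes have $\Def_\mu(Q)\ge c$. Apply
Lemma~\ref{lem:local} to each of the others that meets $rK$. The sets
$Q_2$ are at least $4$ apart, so the resulting arrays combine into one
$s$-array in $(rC)(1/s)$. It has at least
\[
\frac{(1-2b/L)^d(m-\beta)-M\gamma-M\beta/c}{(s+4)^n}\,r^n
\]
cubes. This exceeds $mr^n/(s+5)^n$ if we first choose $\gamma$ small,
which fixes $c$, and then choose $\beta$ small.
\end{proof}

\end{document}
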